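\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,tikz-cd,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bt}{\mathbf{t}}
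\newcommand{\Rb}{\bar{R}}
\newcommand{\Gb}{\bar{\Gamma}}
\newcommand{\CRan}{\mathbf{CR}^{\mathrm{an}}}
\newcommand{\LCR}{\Lambda\mathbf{CR}}
\newcommand{\kos}{/\!\!/}
\DeclareMathOperator{\DAlg}{DAlg}
\DeclareMathOperator{\Cong}{Cong}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Ani}{Ani}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Derived $\Lambda$-rings and Frobenius congruences}
\author{Claude}
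\date{Autonomous unpublished manuscript}

\begin{abstract}
Several kinds of rings with operations are described, in the torsion-free case, by additive operations subject to Frobenius congruences. We show that such a description extends to all derived objects, connective or not, once the congruences are imposed coherently on derived reductions. The base ring is arbitrary and the additive operations may form any flat twisted bialgebra. This contains the known descriptions of animated and derived $\delta$-rings and $\lambda$-rings by Frobenius lifts. It gives the corresponding theorem for Borger's $\Lambda$-rings over any base, and it removes the torsion hypothesis from Rezk's congruence criterion for even $\T$-algebras at every height.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Wilkerson's criterion \cite{Wil}, a torsion-free $\lambda$-ring is a ring with commuting endomorphisms $\psi^p$ such that $\psi^p(x)\equiv x^p$ modulo $p$. H\"ubner \cite[Theorem 1.8]{Hub} proved that, read homotopy coherently, the same words describe all animated $\lambda$-rings. Criteria of this shape are known for other structures, notably Borger's $\Lambda$-rings over Dedekind domains \cite{Bor} and Rezk's $\T$-algebras, which encode power operations in Morava $E$-theory \cite{Rez}. We prove one derived statement which covers all of them.

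The input is a \emph{Frobenius datum} (Definition \ref{def:datum}). It consists of a commutative ring $R$, a flat twisted bialgebra $\Gamma$ over $R$, a set $E$ of pairwise comaximal invertible ideals compatible with $\Gamma$, and for each $I\in E$ a Frobenius element $\sigma_I\in\Gamma/I\Gamma$ of some exponent $q_I$. The classical congruences on a $\Gamma$-algebra $A$ are
\begin{equation}\label{eq:cong}
\sigma_I\, x\equiv x^{q_I}\pmod{IA}\qquad (x\in A,\ I\in E).
\end{equation}
Write $A/I=R/I\otimes^L_RA$, and let $\varphi$ be the $q_I$-th power map of $R/I$.

\begin{definition}\label{def:intro}
A \emph{derived $\Gamma$-algebra with Frobenius congruences} is a derived $\Gamma$-algebra $A$ together with, for each $I\in E$, a coherent identification of the two maps
\[
\sigma_I,\ \Fr\colon \varphi^*(A/I)\rightrightarrows A/I
\]
of derived $\Gamma/I\Gamma$-algebras. Here $\Fr$ is the relative Frobenius.
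\end{definition}

The coherences are specified in Definition \ref{def:cong}. We write $\DAlg^{\Gamma,\sigma}$ for the resulting $\infty$-category. For $R=\Z$ and $\Gamma=\Z[\N_{>0}]$ its connective part is H\"ubner's $\infty$-category of animated $\lambda$-rings.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Fix a Frobenius datum.
\begin{enumerate}
\item Among $E$-torsion-free $\Gamma$-algebras satisfying \eqref{eq:cong} there is a free object $\Lambda(V)$ on every flat $R$-module $V$, and it is flat. The monad $\Lambda$ has a derived monad $L\Lambda$ on the unbounded derived $\infty$-category $\D(R)$, and
\[
\DAlg^{\Gamma,\sigma}\simeq \LMod_{L\Lambda}(\D(R)).
\]
\item Let $\LCR$ be the variety with free objects $\Lambda(R^n)$. The connective objects of $\DAlg^{\Gamma,\sigma}$ form its animation $\Ani(\LCR)$, and the discrete objects form $\LCR$.
\item For every $M\in\D(R)$ the ring $L\Lambda(M)$ has a natural exhaustive filtration whose graded pieces are the derived $E$-typical divided powers of $\Gamma\otimes^L_RM$.
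\end{enumerate}
\end{theorem}

We call the objects of $\LCR$ \emph{$\Lambda$-rings}, and algebras over $L\Lambda$ \emph{derived $\Lambda$-rings}.

\subsection*{What was known before?}
Part (2) is due to Bhatt and Lurie \cite[Appendix A]{BL} for $\delta$-rings and to H\"ubner for $\lambda$-rings. The non-connective statement for $\delta$-rings appears in work of Holeman \cite[Theorem 2.4.4]{Hol}. The strongest earlier results we know of are those of Antieau, H\"ubner, Kubrak and Nuiten \cite[Theorems 1.1--1.4]{AHKN}. They prove part (1) for $\delta$-rings and $\lambda$-rings over $\Z$, and related comparisons for binomial and Boolean rings. They also give simplicial cosimplicial models and a general criterion for a plethory to admit a derived version, neither of which we discuss.

These arguments for $\delta$- and $\lambda$-rings start from endomorphisms which lift Frobenius. They pass through $\delta$-maps, Witt vectors of length two or a reduction to a single prime. In Theorem \ref{thm:intro} the element $\sigma_I$ need not lift to a ring endomorphism, $\Gamma$ need not be commutative, and $R$ need be neither central in $\Gamma$ nor noetherian. Our proof uses none of the earlier comparison theorems.

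\subsection*{Which new cases does the theorem cover?}
The first is the whole range of Borger's theory, which includes rings of integers of number fields and of function fields.

\begin{corollary}[Corollary \ref{cor:borger}]\label{cor:introborger}
Let $E$ be a set of maximal ideals of a ring $R$ which are supramaximal in the sense of \cite{Bor}, for instance maximal ideals of finite index in a Dedekind domain. Derived $\Lambda_{R,E}$-rings form the pullback
\begin{equation}\label{eq:borger}
\DAlg_R^{B\N^{(E)}}\ \times_{\prod_{\m}\DAlg_{R/\m}^{B\N^{(E)}}}\ \prod_{\m\in E}\DAlg_{R/\m}^{B\N^{(E\smallsetminus\m)}},
\end{equation}
where on the right the missing generator is made to act by Frobenius. Its connective part is the animation of the category of $\Lambda_{R,E}$-rings.
\end{corollary}

One may replace $\N^{(E)}$ by any monoid with chosen central elements (Proposition \ref{prop:monoid}). The second case is not given by a monoid action.

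\begin{corollary}[Corollary \ref{cor:rezk}]\label{cor:introrezk}
Let $\Gamma$ be the ring of additive power operations of a Morava $E$-theory of any height, and let $\sigma\in\Gamma/p$ be its Frobenius class. Derived even $\T$-algebras are equivalent to derived $\Gamma$-algebras with a Frobenius congruence. In particular, for an ordinary $\Gamma$-algebra $A$ with arbitrary $p$-torsion, $\T$-algebra structures on $A$ are the same as derived Frobenius congruences on $A\otimes^L_{\Z}\Fp$.
\end{corollary}

Rezk's criterion \cite[Theorem A]{Rez} is the torsion-free case, and it is an input to this corollary. It also allows elements of odd degree, which we do not treat.

\subsection*{Can the hypotheses be dropped?}
The conditions on a Frobenius element are exactly what is needed for the congruence to force no linear or bilinear relations among the operations in $\Gamma/I\Gamma$ (Lemma \ref{lem:recognition} and Remark \ref{rem:converse}). Invertibility is necessary as well. Over a noetherian domain which is not a field, the connective part of \eqref{eq:borger} is the animation of a variety \emph{if and only if} all ideals in $E$ are invertible (Proposition \ref{prop:invertible}). Finally, one could hope for the same theorem for arbitrary congruences, that is, for all amplifications in the sense of Borger and Wieland \cite[\S7]{BW}. This is false, already over $\Z$ (Proposition \ref{prop:amplification}).

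\subsection*{How does the proof go?}
We build the free object of $\DAlg^{\Gamma,\sigma}$ by alternating two steps. One imposes the congruence modulo $I$, and the other divides the resulting relations by $I$. This is a derived form of the iterated blow-up of \cite{BW}. We then filter by polynomial degree. The relative Frobenius multiplies degrees by $q_I$ while $\sigma_I$ preserves them, so $\sigma_I$ disappears from the associated graded. What is left depends only on the flat module $\Gamma$. Locally it is the presentation of a divided power algebra by relations $y_k^q=\pi y_{k+1}$. The same filtration exhibits the free functor as a colimit of polynomial functors, which settles the non-connective case. For binomial rings, the filtration with divided power quotients is classical and was used in the derived setting in \cite{KSZ}.

\subsection{Organisation of the paper}
Section \ref{sec:varieties} explains how derived structures are determined by flat objects, and Section \ref{sec:cong} defines $\DAlg^{\Gamma,\sigma}$. Sections \ref{sec:dil} and \ref{sec:dp} treat dilatations and the graded computation. The main theorem is proved in Section \ref{sec:free}. Sections \ref{sec:monoid} and \ref{sec:rezk} contain the applications, and Section \ref{sec:counter} the counterexamples.

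\subsection{Background and Notation}
We follow \cite{HTT,HA} for $\infty$-categories. Rings other than bialgebras are commutative. We write $\Vect_R\subset\Flat_R\subset\D(R)$ for the finite free and the flat modules. An algebra is called flat, discrete or connective if its underlying module is; flat objects are discrete. The $\infty$-category $\DAlg_R$ of derived $R$-algebras consists of the algebras over the monad $\LSym_R=\bigoplus_d\LSym_R^d$ on $\D(R)$ \cite[\S4]{Rak}. Its connective part is the $\infty$-category $\CRan_R$ of animated $R$-algebras. For elements $x_j\in\pi_0A$ we write $A\kos(x_j)$ for the Koszul quotient. A \emph{variety} is the category of set-valued models of a Lawvere theory. Its animation is $\mathcal P_\Sigma$ of its finitely generated free objects.

A functor $\D(R)\to\D(S)$ is \emph{polynomial of degree $\leq d$} if it preserves sifted colimits and its $(d+1)$-st cross effect vanishes. Composites of polynomial functors are polynomial. A functor $G$ on $\D(R)$ is \emph{right-left extended} if it preserves sifted colimits and $G(\Tot V^\bullet)\simeq\Tot G(V^\bullet)$ whenever $V^\bullet$ is the cosimplicial module attached to a bounded cochain complex in $\Vect_R$. We use the following known facts.

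\begin{proposition}\label{prop:background}\leavevmode
\begin{enumerate}
\item Polynomial functors are right-left extended. A functor $\Vect_R\to\D(S)$ with vanishing $(d+1)$-st cross effect extends to a polynomial functor of degree $\leq d$. \textup{(\cite[\S3]{BM}, \cite[\S2]{BGMN}, \cite[\S4.2]{Rak}.)}
\item Let $\DAlg_S^{\mathrm{fil}}$ denote derived $S$-algebras with an increasing filtration $\Fil_0\to\Fil_1\to\cdots$. The colimit $|-|$, the total associated graded $\gr$ and $\Fil_0$ are functors $\DAlg^{\mathrm{fil}}_S\to\DAlg_S$ which preserve colimits and commute with $\LSym$. Base change and the reindexing $\Fil_dX^{(q)}=\Fil_{\lfloor d/q\rfloor}X$ are colimit preserving functors of filtered derived rings. Objects with discrete associated graded are ordinary filtered rings. \textup{(\cite[\S\S4.2--4.3]{Rak}; each of these functors comes from a morphism of derived algebraic contexts.)}
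\end{enumerate}
\end{proposition}

\section{Derived varieties}\label{sec:varieties}

Up to and including Proposition \ref{prop:varieties}, this section is a variant of material in \cite[\S3]{BM}, \cite[\S2]{BCN}, \cite[Appendix A]{BMN} and \cite{AHKN}. We include proofs in the form we need.

\begin{lemma}\label{lem:rigid}
Let $F,G$ be functors from $\D(R)$ to a presentable $\infty$-category. If $F$ preserves sifted colimits and $G$ is right-left extended, then restriction gives equivalences
\[
\Map(F,G)\simeq\Map(F|_{\Flat_R},G|_{\Flat_R})\simeq\Map(F|_{\Vect_R},G|_{\Vect_R}).
\]
\end{lemma}

\begin{proof}
The second restriction is an equivalence by Lazard's theorem. Let $\mathcal W\subset\D(R)$ consist of the bounded complexes of finite free modules in homotopical degrees $\leq0$. For $P=\Tot V^\bullet\in\mathcal W$ and $V\in\Vect_R$ we have $\Map(P,V)\simeq|\mathrm{Hom}(V^\bullet,V)|$. Hence $G|_{\mathcal W}$ is right Kan extended from $\Vect_R$. It remains to see that $F$ is left Kan extended from $\mathcal W$. Each $\mathcal W_{/M}$ has finite coproducts and so is sifted. Thus it suffices to show that the counit of the adjunction $\ell\colon\mathcal P_\Sigma(\mathcal W)\rightleftarrows\D(R)\colon\nu$ is an equivalence.

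View $\mathcal P_\Sigma(\mathcal W)$ as additive presheaves of connective spectra. For $P\in\mathcal W$ the cofibre sequence $\Sigma\nu(P[-1])\to\nu P\to\pi_0\nu P$ shows $\ell\pi_0\nu P=0$. Every discrete presheaf has a resolution by sums of the $\pi_0\nu P$, so $\ell$ kills all discrete presheaves. For a cofibre sequence $M'\to M\to M''$, the map from the cofibre of $\nu M'\to\nu M$ to $\nu M''$ has discrete cofibre. Therefore $\ell\nu$ is exact. It preserves filtered colimits and the counit is an equivalence on $R$, hence everywhere.
\end{proof}

\begin{definition}
A functor $\D(R)\to\D(S)$ is \emph{analytic} if it is a sequential colimit of polynomial functors carrying $\Vect_R$ into $\Flat_S$. A \emph{derived variety} over $R$ is an $\infty$-category $\A$ with a monadic functor to $\D(R)$ whose monad is analytic. We write $\A^\flat$ for its ordinary category of flat objects.
\end{definition}

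Analytic functors preserve flat modules and are closed under composition. They are right-left extended, since totalisation of discrete cosimplicial modules commutes with filtered colimits. For example, $\DAlg_R$ is a derived variety. So are the derived $\delta$-rings, $\lambda$-rings and binomial rings of \cite{Hol,Ant,KSZ}, by construction.

\begin{proposition}\label{prop:varieties}
Let $\A$ be a derived variety over $R$, with monad $T$.
\begin{enumerate}
\item Restriction to flat modules is fully faithful on analytic functors. A monad on $\Flat_R$ whose underlying functor has an analytic extension extends uniquely to an analytic monad, its \emph{derived monad}. In particular, $\A$ is determined by $\A^\flat\to\Flat_R$.
\item Let $F,G$ be sifted colimit preserving functors from $\A$ to a presentable $\infty$-category, with $G\circ\Free$ right-left extended. Then $\Map(F,G)\simeq\Map(F|_{\A^\flat},G|_{\A^\flat})$.
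\item Let $R\to S$ be a ring map and $\A'$ a derived variety over $S$. Every functor $h\colon\A^\flat\to\A'^\flat$ lying over $S\otimes_R-$ extends to a functor $\A\to\A'$ lying over $S\otimes^L_R-$. Natural transformations between such functors extend uniquely, also when the two ring maps differ.
\item The discrete objects of $\A$ form the variety with free objects $T(R^n)$, and the connective objects form its animation.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{lem:rigid}, as restriction is compatible with composition.

For (2), let $u\colon\A\to\D(R)$ be the forgetful functor. The bar resolution reduces us to $F=H\circ u$ with $H$ preserving sifted colimits. Then $\Map(Hu,G)\simeq\Map(H,G\circ\Free)$, and likewise on flat objects. Now apply Lemma \ref{lem:rigid}.

For (3), let $T'$ be the monad of $\A'$. The analytic functor $\Phi=S\otimes_R^LT$ restricts on $\Flat_R$ to the functor underlying $h\circ\Free$. By (1) it is therefore a $(T',T)$-bimodule, with the evident right action. The bar construction $A\mapsto|\Phi T^\bullet A|$ is a functor to $\A'$ with underlying module $S\otimes^L_RA$, and it agrees with $h$ on flat objects. The assertion on transformations is (2).

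For (4), note that $T$ preserves connective modules and sifted colimits. So the discrete objects $T(R^n)$ are compact projective generators of the connective part, and \cite[5.5.8.22]{HTT} applies.
\end{proof}

We will recognise analytic functors by means of filtrations.

\begin{definition}
A colimit preserving functor $F\colon\D(R)\to\DAlg_S^{\mathrm{fil}}$ is \emph{admissible} if $\Fil_0F$ is constant with value $S$ and $\gr F(V)$ is flat for all $V\in\Vect_R$.
\end{definition}

\begin{lemma}\label{lem:admissible}
Let $F$ and $G$ be admissible.
\begin{enumerate}
\item The functors $\gr_dF$ and $\Fil_dF$ are polynomial of degree $\leq d$. The functor of modules underlying $|F|$ is analytic.
\item The anima $\Map(|F|,|G|)$ is discrete, and $\Map(F,G)$ is its subset of transformations whose components on $\Vect_R$ preserve the filtrations.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\gr F$ takes direct sums to graded tensor products, and $\gr_0F=S$. So the $k$-th cross effect of $\gr_dF$ is the sum of the terms $\gr_{d_1}F(M_1)\otimes\dots\otimes\gr_{d_k}F(M_k)$ with all $d_i>0$ and $\sum d_i=d$. It vanishes for $k>d$, which proves (1). Consequently $G$ and $|G|$ are right-left extended. By Lemma \ref{lem:rigid} both mapping anima in (2) can be computed on $\Vect_R$, where all values are ordinary filtered rings.
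\end{proof}

\section{Derived Frobenius congruences}\label{sec:cong}

\begin{notation}[Twisted bialgebras]
A \emph{twisted bialgebra} over $R$ is an associative ring $\Gamma$ with a ring map $R\to\Gamma$ and a lift of the symmetric monoidal structure $\otimes_R$ from ordinary $R$-modules to left $\Gamma$-modules; see \cite{BW,Rez}. The lift is determined by $\Delta(\gamma)=\gamma\cdot(1\otimes1)\in\Gamma\otimes_R\Gamma$, formed with the two left module structures, and by $\epsilon(\gamma)=\gamma\cdot1\in R$. We call $\Gamma$ flat if it is flat as a left $R$-module. A \emph{$\Gamma$-algebra} is a commutative algebra in $\Gamma$-modules. The free $\Gamma$-algebra on an $R$-module $V$ is $\Sym_R(\Gamma\otimes_RV)$, where now the right module structure of $\Gamma$ is used in the tensor product.
\end{notation}

\begin{construction}[Derived $\Gamma$-algebras]
Let $\Gamma$ be flat. The functor $\LSym_R(\Gamma\otimes^L_R-)$ is analytic. So there is a unique derived variety $\DAlg^\Gamma$ whose flat objects are the flat $\Gamma$-algebras. Proposition \ref{prop:varieties}(3) gives a conservative, limit preserving functor $U\colon\DAlg^\Gamma\to\DAlg_R$. By Lemma \ref{lem:rigid},
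\[
U\Free_\Gamma(M)\simeq\LSym_R(\Gamma\otimes^L_RM)
\]
naturally as derived rings. Thus $U$ preserves finite coproducts of free objects. As it preserves sifted colimits, it preserves all colimits.
\end{construction}

Until Definition \ref{def:datum}, let $\Rb$ be an $\Fp$-algebra, $\Gb$ a flat twisted bialgebra over $\Rb$, and $q>1$ a power of $p$. Let $\varphi^*$ be base change along the $q$-th power map $\varphi$ of $\Rb$.

\begin{construction}[Frobenius twist]
For a flat $\Rb$-module $N$, the map $\varphi^*N\to\Sym^qN$, $r\otimes n\mapsto rn^q$, is injective, and its image is the image of $(N^{\otimes q})^{\Sigma_q}$. For $N$ finite free this is the vanishing of multinomial coefficients modulo $p$, and the general case follows by filtered colimits. So if $N$ is a $\Gb$-module, then so is $\varphi^*N$. The $\Gb$-linear map $\Sym^q(N\otimes N')\to\Sym^qN\otimes\Sym^qN'$ shows that $\varphi^*$ is symmetric monoidal on such modules. Hence $\varphi^*C$ is a flat $\Gb$-algebra whenever $C$ is. The relative Frobenius $\Fr_C\colon\varphi^*C\to\Sym^qC\to C$ is a map of $\Gb$-algebras.
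\end{construction}

\begin{definition}
An element $\sigma\in\Gb$ is a \emph{Frobenius element} of exponent $q$ if
\begin{enumerate}
\item $\Delta(\sigma)=\sigma\otimes\sigma$, $\epsilon(\sigma)=1$, and $\sigma r=r^q\sigma$ for all $r\in\Rb$;
\item the map $\sigma_N\colon\varphi^*N\to N$, $r\otimes n\mapsto r\sigma n$, is $\Gb$-linear for each $\Rb$-flat $\Gb$-module $N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:recognition}
Let $\sigma\in\Gb$. Suppose there are a flat $\Gb$-algebra $C$ with $\sigma c=c^q$ for all $c\in C$, and elements $x,y\in C$ for which
\[
\Gb\otimes_{\Rb}\Gb\to C,\qquad\gamma\otimes\gamma'\mapsto(\gamma x)(\gamma'y)
\]
is injective. Then $\sigma$ is a Frobenius element.
\end{lemma}

\begin{proof}
The maps $\Rb\to\Gb$ and $\gamma\mapsto\gamma\otimes1$ are split by the counit. So $\iota\colon\Gb\to C$, $\gamma\mapsto\gamma x$, and $\Rb\to C$ are injective. Condition (1) follows on applying $\sigma$ to $xy$, $1$ and $rx$. The map $\iota\circ\sigma_{\Gb}=\Fr_C\circ\,\varphi^*\iota$ is $\Gb$-linear, hence so is $\sigma_{\Gb}$. Condition (2) follows, since every $N$ is a quotient of a sum of copies of $\Gb$.
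\end{proof}

Fix a Frobenius element $\sigma$. The next construction records the coherences in an identification of $\sigma$ with $\Fr$.

\begin{construction}
Let $\K$ be the category with objects $0,1,2,\dots$ in which the maps $n\to m$ are the monomials of degree $n-m$ in two commuting variables $a,b$. Composition multiplies monomials. Adding objects and multiplying monomials makes $\K$ a strict monoidal category.

For a flat $\Gb$-algebra $C$ we have $\sigma_{\varphi^*C}=\varphi^*\sigma_C$, as both send $s\otimes r\otimes c$ to $sr^q\otimes\sigma c$. Similarly $\Fr_{\varphi^*C}=\varphi^*\Fr_C$. We thus have unambiguous transformations $\sigma,\Fr\colon(\varphi^*)^{n+1}\to(\varphi^*)^n$, which commute by naturality. In other words,
\[
n\mapsto(\varphi^*)^n,\qquad a\mapsto\sigma,\qquad b\mapsto\Fr
\]
is an action of $\K$ on flat $\Gb$-algebras. By Proposition \ref{prop:varieties}(3) it extends uniquely to an action on $\DAlg^{\Gb}$ with $U\varphi^*\simeq\varphi^*U$. In particular $\varphi^*$ preserves colimits. So $\DAlg^{\Gb}$ is a module over the presheaf $\infty$-category $\mathcal P(\K)$ with Day convolution \cite[\S4.8.1]{HA}.
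\end{construction}

\begin{definition}[Derived Frobenius congruences]\label{def:cong}
Let $\bt\in\mathcal P(\K)$ be the terminal object, with its unique algebra structure. A \emph{derived Frobenius congruence} on $C\in\DAlg^{\Gb}$ is a left $\bt$-module structure. We put $\Cong(\Gb,\sigma)=\LMod_{\bt}(\DAlg^{\Gb})$.
\end{definition}

For monoid actions this is equivariance with respect to Frobenius; see Proposition \ref{prop:monoid}.

\begin{lemma}\label{lem:cong}
Let $g\colon\Cong(\Gb,\sigma)\to\DAlg^{\Gb}$ be the forgetful functor.
\begin{enumerate}
\item It is a conservative functor of presentable $\infty$-categories which preserves limits and colimits. Its monad sends $C$ to the coequaliser of $\sigma,\Fr\colon\varphi^*C\rightrightarrows C$.
\item It identifies the discrete objects of $\Cong(\Gb,\sigma)$ with the full subcategory of ordinary $\Gb$-algebras in which $\sigma c=c^q$ for all $c$.
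\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence of (1) is \cite[\S4.2.3]{HA}, and the monad is $\bt\otimes-$. Let $h_n$ be the presheaf represented by $n$. The coequaliser of $a,b\colon h_1\rightrightarrows h_0$, evaluated at $n$, is a path with the $n+1$ vertices $a^ib^{n-i}$. It is contractible, so the coequaliser is $\bt$. This proves (1).

Let $C$ be discrete. Module structures on $C$ are algebra maps from $\bt$ to the endomorphism object $n\mapsto\Map((\varphi^*)^nC,C)$ \cite[\S4.7.1]{HA}, which is a presheaf of sets. Such a map sends the point of $\bt(0)$ to the identity, and so sends the point of $\bt(n)$ to $\sigma^i\Fr^{n-i}$ for every $i$. Hence it is unique, and it exists exactly if $\sigma_C=\Fr_C$. Writing $C$ as a quotient of a flat algebra shows that this means $\sigma c=c^q$ for all $c$. In that case $\Map(\bt\otimes X,C)\to\Map(X,C)$ is a bijection of sets for all connective $X$, by (1) and naturality of $\sigma$ and $\Fr$. The bar resolution now shows that $g$ is fully faithful on discrete objects.
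\end{proof}

\begin{definition}[Frobenius data]\label{def:datum}
A \emph{Frobenius datum} consists of
\begin{enumerate}
\item a ring $R$ and a flat twisted bialgebra $\Gamma$ over $R$;
\item a set $E$ of pairwise comaximal ideals $I\subset R$, each invertible as a module, such that $\Gamma\otimes_RI\to\Gamma$ is injective with image $I\Gamma$;
\item for each $I\in E$, a prime $p$ lying in $I$, a power $q_I>1$ of $p$, and a Frobenius element $\sigma_I$ of exponent $q_I$ in the twisted bialgebra $\Gamma/I\Gamma$ over $R/I$.
\end{enumerate}
\end{definition}

The last condition in (2) is automatic if $R$ is central in $\Gamma$, or if $I=(p)$. Reduction modulo $I$ extends by Proposition \ref{prop:varieties}(3) to a functor $f_I\colon\DAlg^\Gamma\to\DAlg^{\Gamma/I\Gamma}$ with $Uf_IA\simeq(UA)/I$. It preserves colimits. It also preserves limits, because $R/I$ is a perfect $R$-module.

\begin{definition}\label{def:main}
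Given a Frobenius datum, we define $\DAlg^{\Gamma,\sigma}$ as the pullback
\[\begin{tikzcd}[column sep=4em]
\DAlg^{\Gamma,\sigma}\ar[r]\ar[d]\ar[dr,phantom,"\lrcorner",very near start]&\prod_{I\in E}\Cong(\Gamma/I\Gamma,\sigma_I)\ar[d,"g"]\\
\DAlg^\Gamma\ar[r,"f=(f_I)"]&\prod_{I\in E}\DAlg^{\Gamma/I\Gamma}.
\end{tikzcd}\]
\end{definition}

\begin{observation}\label{obs:monadic}
Both $f$ and $g$ preserve limits and colimits, and $g$ is conservative. Hence $\DAlg^{\Gamma,\sigma}$ is presentable, and its forgetful functor to $\DAlg_R$ is conservative and preserves limits and colimits. In particular it is monadic over $\D(R)$.

Call a discrete module $A$ \emph{$E$-torsion-free} if every $A/I$ is discrete. By Lemma \ref{lem:cong}(2), the $E$-torsion-free objects of $\DAlg^{\Gamma,\sigma}$ form the category of $E$-torsion-free $\Gamma$-algebras satisfying \eqref{eq:cong}.
\end{observation}

\section{Dilatations}\label{sec:dil}

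Fix a Frobenius datum until the end of Section \ref{sec:free}.

\begin{notation}
Let $K=\colim\mathfrak a^{-1}$, where $\mathfrak a$ runs through the finite products of ideals in $E$. This is a flat $R$-algebra containing $R$, and $K/I=0$ for all $I\in E$. An element of an $R$-module $Q$ dies in $K\otimes_RQ$ exactly if it is killed by some $\mathfrak a$. Flat modules contain no non-zero elements of this kind.
\end{notation}

We express dilatations through derived Weil restriction, as in \cite{HKR}.

\begin{construction}
The functor $(-)/I\colon\DAlg_R\to\DAlg_{R/I}$ preserves limits and colimits. Let $\rho_I$ be its left adjoint. By adjunction,
\begin{equation}\label{eq:rho}
\rho_I(\LSym_R(M)/I)\simeq\LSym_R((R/I)^\vee\otimes^L_RM).
\end{equation}
The counit is induced by the first map in the cofibre sequence $(R/I)^\vee\to R\to I^{-1}$. Given $A\in\DAlg_R$ and maps $A/I\to B_I$ in $\DAlg_{R/I}$ for $I\in E$, we define the \emph{dilatation} $\Dil(A;B)$ as the pushout of
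\[
A\longleftarrow\coprod_{I\in E}\rho_I(A/I)\longrightarrow\coprod_{I\in E}\rho_I(B_I).
\]
It comes with factorisations $A/I\to B_I\to\Dil(A;B)/I$. The same definition applies to filtered derived rings.
\end{construction}

\begin{lemma}\label{lem:dil}\leavevmode
\begin{enumerate}
\item Dilatation commutes with flat base change in $R$. Ideals which become the unit ideal may be omitted; in particular $K\otimes_RA\simeq K\otimes_R\Dil(A;B)$.
\item Filtered dilatation commutes with $|-|$, $\gr$ and $\Fil_0$.
\item If $E=\{(\pi)\}$ and $B=(A/\pi)\kos(x_1,\dots,x_r)$ with $x_j\in\pi_0A$, then
\[
\Dil(A;B)\simeq A[z_1,\dots,z_r]\kos(\pi z_j-x_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each functor $\theta$ in (1) and (2) preserves colimits and commutes with $(-)/I$. The resulting map $\rho_I\theta\to\theta\rho_I$ is an equivalence on the objects $\LSym(M)/I$, by \eqref{eq:rho} and its filtered analogue. These generate under colimits, so it is always an equivalence. For the unit ideal, $\rho_I$ has the initial object as its only value.

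For (3), note that $\Dil$ preserves pushouts of pairs $(A;B)$. The given pair is the pushout of $(A;A/\pi)\leftarrow(R[X];R[X]/\pi)\to(R[X];R/\pi)$, where $X_j\mapsto x_j$. The three dilatations are $A$, $R[X]$ and, by \eqref{eq:rho}, $R[X/\pi]$.
\end{proof}

Let $f_I^L$ be the left adjoint of $f_I$. The left adjoint of $f$ is then $f^L(B)=\coprod_If_I^L(B_I)$. Dilatations of $\Gamma$-algebras can be computed without reference to $\Gamma$:

\begin{lemma}\label{lem:equivariant}
The mate $\beta\colon\rho_IU\to Uf^L_I$ of the equivalence $Uf_I\simeq U(-)/I$ is an equivalence. Consequently, for $A\in\DAlg^\Gamma$ and a map $fA\to B$, the derived ring underlying $A\sqcup_{f^LfA}f^LB$ is $\Dil(UA;UB)$.
\end{lemma}

\begin{proof}
Write $F=\Free_\Gamma$. The canonical map $\Free_{\Gamma/I\Gamma}(M/I)\to f_IF(M)$ is an equivalence for flat $M$, hence for all $M$ by Proposition \ref{prop:varieties}(1). So the objects $f_IF(M)$ generate under colimits, and it suffices to test $\beta$ on them. As in \eqref{eq:rho}, adjunction gives $f_I^Lf_IF(M)\simeq F((R/I)^\vee\otimes^L_RM)$.

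The $\infty$-category of colimit preserving functors $\D(R)\to\DAlg_R$ is stable by \cite[1.4.2.27]{HA}: the constant functor $R$ is a zero object, and suspension is precomposition with the shift. In it, $\beta\colon\rho_I(UF/I)\to Uf_I^Lf_IF$ commutes with the two counits to $UF$. It is therefore enough to show that the induced map on the cofibres of the counits is an equivalence. This is a natural map
\begin{equation}\label{eq:mate}
\LSym_R(I^{-1}\otimes_R\Gamma\otimes^L_RM)\longrightarrow\LSym_R(\Gamma\otimes_RI^{-1}\otimes^L_RM)
\end{equation}
under $\LSym_R(\Gamma\otimes^L_RM)$. The bimodules $\Gamma\otimes_RI$ and $I\otimes_R\Gamma$ embed into $\Gamma$ with the same image. Tensoring with $I^{-1}$ on both sides identifies $I^{-1}\otimes_R\Gamma$ with $\Gamma\otimes_RI^{-1}$ under $\Gamma$. For flat $M$, both sides of \eqref{eq:mate} are thus the same subring of $K\otimes_R\Sym_R(\Gamma\otimes_RM)$, and a map under $\Sym_R(\Gamma\otimes_RM)$ must be the identity. Both sides are analytic, so \eqref{eq:mate} is an equivalence for all $M$.
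\end{proof}

\section{Divided powers}\label{sec:dp}

This section contains the only explicit calculation in the proof. It involves just $R$, $E$ and the numbers $q_I$.

\begin{definition}
For a flat $R$-module $N$, the \emph{$E$-typical divided power algebra} $D(N)=\bigoplus_dD^d(N)$ is the $\Sym_R(N)$-subalgebra of $K\otimes_R\Sym_R(N)$ generated by the submodules
\[
I^{-(q_I^k-1)/(q_I-1)}\cdot y^{q_I^k}\qquad(y\in N,\ I\in E,\ k\geq1).
\]
\end{definition}

This is the usual divided power algebra if $R=\Z$ and $E$ consists of all primes, or if $R$ is $p$-local and $E=\{(p)\}$, with $q_{(p)}=p$ in both cases.

\begin{construction}\label{con:model}
We define derived rings $D_n$ over $R$ and $H_{n,I}$ over $R/I$, functorially in $N\in\Flat_R$, with maps $D_n\to D_{n+1}$ and $H_{n-1,I}\to D_n/I\to H_{n,I}$. For $N=0$ they will be $R$ and $R/I$, so that $N\to0$ induces augmentations. Put $D_0=\Sym_R(N)$ and $H_{-1,I}=R/I$. Suppose the following holds.
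\begin{itemize}
\item[$(*_n)$] The rings $D_n$ and $H_{n-1,I}$ are flat over $R$ and $R/I$ respectively, and $x^{q_I}=0$ for every $x$ in the augmentation ideal of $H_{n-1,I}$.
\end{itemize}
Let $e\colon\varphi^*(D_n/I)\to R/I\to D_n/I$ be given by the augmentation. By $(*_n)$, the two composites in
\begin{equation}\label{eq:modelfork}
\varphi^*H_{n-1,I}\longrightarrow\varphi^*(D_n/I)\overset{e}{\underset{\Fr}{\rightrightarrows}}D_n/I
\end{equation}
agree. Let $H_{n,I}$ be the colimit of this fork in $\DAlg_{R/I}$, that is, the coequaliser of $e$ and $\Fr$ formed under $\varphi^*H_{n-1,I}$. Put $D_{n+1}=\Dil(D_n;(H_{n,I})_I)$.
\end{construction}

\begin{proposition}\label{prop:model}
Condition $(*_n)$ holds for all $n$. Moreover $K\otimes_RD_n=K\otimes_R\Sym_R(N)$ and $\colim_nD_n=D(N)$. In particular $D(N)$ is flat.
\end{proposition}

\begin{proof}
We use induction on $n$. Each step of the construction commutes with filtered colimits in $N$ and with localisation of $R$. So we may check $(*_{n+1})$ when $R$ is local and $N$ is free on $y_{1,0},\dots,y_{r,0}$. At most one ideal of $E$ is then proper. If there is none, then $D_n=D_0$ and all $H_{n,I}$ vanish. Otherwise write it as $I=(\pi)$ with $\pi$ a non-zero-divisor, and put $q=q_I$. We claim that
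\begin{align*}
D_n&=R[y_{j,k}\mid k\leq n]/(y_{j,k}^q-\pi y_{j,k+1}\mid k<n),\\
H_{n-1,I}&=(R/I)[y_{j,k}\mid k<n]/(y_{j,k}^q\mid k<n),
\end{align*}
with the evident maps, and with augmentations killing the variables. The first quotient is also the Koszul quotient, and it is free over $R$. Indeed, if the variables are adjoined in decreasing order of $k$, then each relation is monic in the newly adjoined variable. So the claim implies $(*_n)$.

Assume the claim for $n$. Then $D_n/I$ is the polynomial ring over $H_{n-1,I}$ on the $y_{j,n}$. So $\varphi^*(D_n/I)$ is polynomial over $\varphi^*H_{n-1,I}$, and $e$ and $\Fr$ send its generators to $0$ and $y_{j,n}^q$. Hence $H_{n,I}=(D_n/I)\kos(y_{j,n}^q)$, which is the stated ring because the sequence is regular. Lemma \ref{lem:dil}(3) then gives the stated formula for $D_{n+1}$. The map $H_{n,I}\to D_{n+1}/I$ is the evident one because $D_n/I\to H_{n,I}$ is surjective. The augmentation kills $y_{j,n+1}$ because it kills $\pi y_{j,n+1}$. This proves the claim.

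By Lemma \ref{lem:dil}(1) and flatness, the $D_n$ are subrings of $K\otimes_RD_n=K\otimes_R\Sym_R(N)$. In the local situation $y_{j,k}=\pi^{-(q^k-1)/(q-1)}y_{j,0}^{q^k}$, so their union lies in $D(N)$, and it equals $D(N)$ for $N=R$. Functoriality for the maps $R\to N$ shows that the union contains all generators of $D(N)$.
\end{proof}

\begin{notation}
The functor $D^d$ commutes with filtered colimits and is a subfunctor of $K\otimes_R\Sym_R^d$. By Proposition \ref{prop:background}(1) it extends to a polynomial functor $LD^d$ on $\D(R)$.
\end{notation}

\section{Free derived $\Lambda$-rings}\label{sec:free}

We first describe free objects in a pullback. The construction is of the type studied by Kelly \cite{Kel}; compare also the zigzag construction of W\"arn \cite{War}.

\begin{lemma}\label{lem:zigzag}
Let $f\colon\A\to\mathcal Z$ and $g\colon\B\to\mathcal Z$ be colimit preserving functors of presentable $\infty$-categories with left adjoints $f^L$ and $g^L$. Given $A_0\in\A$, let $B_{-1}\in\B$ be initial and put
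\[
B_n=B_{n-1}\sqcup_{g^LgB_{n-1}}g^LfA_n,\qquad A_{n+1}=A_n\sqcup_{f^LfA_n}f^LgB_n.
\]
Here each pushout supplies, by adjunction, the next map in $gB_{-1}\to fA_0\to gB_0\to fA_1\to\cdots$. Then $(\colim A_n,\colim B_n)$ is the free object of $\A\times_{\mathcal Z}\B$ on $A_0$.
\end{lemma}

\begin{proof}
Consider the $\infty$-category of triples $(A,B,Z)$ with maps $fA\leftarrow Z\to gB$. Its colimits are computed componentwise. It contains $\A\times_{\mathcal Z}\B$ as the full subcategory where both maps are equivalences. Maps from $(A,B,Z)$ to an object $X=(A',B',Z')$ of this subcategory are given by
\[
\Map(A,A')\times_{\Map(Z,Z')}\Map(B,B').
\]
Consider the sequence
\[
(A_0,B_{-1},gB_{-1})\to(A_0,B_0,fA_0)\to(A_1,B_0,gB_0)\to\cdots.
\]
By definition,
\[
\Map(B_n,B')\simeq\Map(B_{n-1},B')\times_{\Map(gB_{n-1},Z')}\Map(fA_n,Z'),
\]
and similarly for $A_{n+1}$. So $\Map(-,X)$ inverts every arrow of the sequence, and its value on the first term is $\Map(A_0,A')$. The colimit lies in $\A\times_{\mathcal Z}\B$, since each of the two structure maps is an equivalence at every second stage.
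\end{proof}

We apply this to Definition \ref{def:main} with $A_0=\Free_\Gamma(M)$. We obtain colimit preserving functors $A_n$ and $B_n=(B_{n,I})_I$ of $M\in\D(R)$, and we use the same symbols for their underlying derived rings. Filter $A_0(M)=\LSym_R(\Gamma\otimes^L_RM)$ by $\Fil_d=\LSym_R^{\leq d}$.

\begin{proposition}\label{prop:filtration}
The functors $A_n$ and $B_{n-1,I}$ lift to admissible functors, and the maps $A_0\to\dots\to A_n$ and $B_{n-1,I}\to A_n/I$ lift to filtered maps. For $V\in\Vect_R$, the associated graded rings and maps at $V$ are those of Construction \ref{con:model} for $N=\Gamma\otimes_RV$:
\[
\gr A_n(V)=D_n,\qquad\gr B_{n-1,I}(V)=H_{n-1,I}.
\]
\end{proposition}

\begin{proof}
This is clear for $n=0$. Assume it for $n$, and let $V\in\Vect_R$.

\emph{Step 1: $\Gamma$ preserves the filtration of $A_n(V)$.} The map $A_0(V)\to A_n(V)$ is a map of flat $\Gamma$-algebras, and $\Gamma$ preserves the filtration of the source. By Proposition \ref{prop:model}, the map is injective and becomes an isomorphism on $\gr$ after tensoring with $K$. The same then holds on each $\Fil_d$. So for $x\in\Fil_dA_n(V)$ there is a product $\mathfrak a$ of ideals in $E$ with $\mathfrak ax\subset\Fil_dA_0(V)$. It follows that
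\[
\mathfrak a\,\Gamma x=\Gamma\mathfrak ax\subset\Fil_dA_0(V).
\]
Since $A_n(V)/\Fil_dA_n(V)$ is flat, we get $\Gamma x\subset\Fil_dA_n(V)$.

\emph{Step 2: the filtration on $B_{n,I}$.} Write $q=q_I$, $B=B_{n-1,I}$ and $C=A_n/I$. By Lemma \ref{lem:cong}(1), $B_{n,I}$ is the pushout of
\[
B\longleftarrow\mathrm{coeq}(\varphi^*B\rightrightarrows B)\longrightarrow\mathrm{coeq}(\varphi^*C\rightrightarrows C).
\]
The left map is the action map, which restricts to the identity of $B$. It therefore amounts to a homotopy $\sigma_B\simeq\Fr_B$. So the pushout is the coequaliser of $\sigma_C$ and $\Fr_C$ formed under $\varphi^*B$, that is, the colimit of a fork
\begin{equation}\label{eq:fork}
\varphi^*B\longrightarrow\varphi^*C\overset{\sigma}{\underset{\Fr}{\rightrightarrows}}C
\end{equation}
of functors $\D(R)\to\DAlg_{R/I}$.

Lift the three vertices to the admissible functors $(\varphi^*B)^{(q)}$, $(\varphi^*C)^{(q)}$ and $C$. The first arrow is filtered by induction. At $V$, the map $\Fr$ sends $\varphi^*\Fil_dC(V)$ into $\Fil_{qd}C(V)$. So it is filtered, and it induces the relative Frobenius of $\gr C(V)=D_n/I$. By Step 1, the map $\sigma$ sends $\varphi^*\Fil_dC(V)$ into $\Fil_dC(V)$. As $d<qd$ for $d>0$, it is filtered and vanishes on graded pieces of positive degree. The projection of $D_n$ to degree zero is the augmentation, since the two agree on $D_0$ and hence after tensoring with $K$. Therefore $\gr\sigma=e$.

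By Lemma \ref{lem:admissible}(2), the whole diagram \eqref{eq:fork} lifts uniquely to a diagram of admissible functors. Its colimit is a colimit preserving filtered lift of $B_{n,I}$, and it receives a filtered map from $C$. Its $\Fil_0$ is a colimit of initial objects, so equals $R/I$. Its associated graded at $V$ is the colimit $H_{n,I}$ of \eqref{eq:modelfork}, which is flat. So the lift is admissible.

\emph{Step 3: the filtration on $A_{n+1}$.} By Lemma \ref{lem:equivariant} we have $A_{n+1}=\Dil(A_n;B_n)$. Form this dilatation in filtered derived rings, using Step 2. The result preserves colimits in $M$, and it comes with filtered maps $A_n\to A_{n+1}$ and $B_{n,I}\to A_{n+1}/I$. By Lemma \ref{lem:dil}(2) it lifts $A_{n+1}$, its $\Fil_0$ is $R$, and its associated graded at $V$ is $\Dil(D_n;(H_{n,I})_I)=D_{n+1}$. This is flat, which completes the induction.
\end{proof}

\begin{theorem}\label{thm:main}
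For every Frobenius datum, $\DAlg^{\Gamma,\sigma}$ is a derived variety over $R$. Let $T$ be its monad.
\begin{enumerate}
\item For flat $V$, the ring $\Lambda(V)=T(V)$ is flat and is the free $E$-torsion-free $\Gamma$-algebra on $V$ satisfying \eqref{eq:cong}. The monad $T$ is the derived monad $L\Lambda$ of $\Lambda$.
\item The connective objects of $\DAlg^{\Gamma,\sigma}$ form $\Ani(\LCR)$, and the discrete objects form $\LCR$.
\item For $M\in\D(R)$ the derived ring $T(M)$ has a natural exhaustive multiplicative filtration with $\gr_dT(M)\simeq LD^d(\Gamma\otimes^L_RM)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Observation \ref{obs:monadic} and Lemma \ref{lem:zigzag}, $\DAlg^{\Gamma,\sigma}$ is monadic over $\D(R)$ with $T=\colim_nA_n$. By Propositions \ref{prop:filtration} and \ref{prop:model}, this functor has an admissible lift with $\gr T(V)=D(\Gamma\otimes_RV)$ for $V\in\Vect_R$. So $T$ is analytic by Lemma \ref{lem:admissible}(1).

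In particular $T(V)$ is flat for flat $V$. It is free in $\DAlg^{\Gamma,\sigma}$, hence also in the full subcategory of $E$-torsion-free objects described in Observation \ref{obs:monadic}. Parts (1) and (2) now follow from Proposition \ref{prop:varieties}(1) and (4).

The equality $\gr T(V)=D(\Gamma\otimes_RV)$ is one of graded subrings of $K\otimes_R\Sym_R(\Gamma\otimes_RV)$, so it is natural in $V$. Both functors in (3) are polynomial, and they agree by Lemma \ref{lem:rigid}.
\end{proof}

\begin{corollary}\label{cor:congvariety}
For $I\in E$, the $\infty$-category $\Cong(\Gamma/I\Gamma,\sigma_I)$ is the derived variety over $R/I$ whose flat objects are the flat $\Gamma/I\Gamma$-algebras with $\sigma_Ic=c^{q_I}$.
\end{corollary}

\begin{proof}
Its free functor is the coequaliser of $\sigma$ and $\Fr$ on $\Free_{\Gamma/I\Gamma}$. Step 2 above for $n=0$, with source $\D(R/I)$ in place of $\D(R)$, gives it an admissible lift. The flat objects were determined in Lemma \ref{lem:cong}(2).
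\end{proof}

\begin{remark}\label{rem:converse}
The converse of Lemma \ref{lem:recognition} holds for every $\sigma_I$. Indeed, $\Gamma/I\Gamma=\gr_1(\Lambda(R)/I)$ embeds into $\Lambda(R)/I$. Both are flat, so one may take $C=\Lambda(R^2)/I=(\Lambda(R)/I)^{\otimes2}$.
\end{remark}

\section{Derived $\Lambda$-rings via Frobenius lifts}\label{sec:monoid}

Let $G$ be any monoid and $\Gamma=R[G]$, with $G$ acting diagonally on tensor products. Let $E$ be a set of invertible maximal ideals with finite residue fields. For $\m\in E$ put $q_\m=|R/\m|$ and choose a central element $\sigma_\m\in G$. Then $\varphi$ is the identity, and we obtain a Frobenius datum.

The monoidal category $B\N$ acts on $BG$ through $\sigma_\m$. It acts on $\DAlg_{R/\m}$ through the $q_\m$-Frobenius, extended from flat algebras by Proposition \ref{prop:varieties}(3).

\begin{proposition}\label{prop:monoid}
In this situation the square of Definition \ref{def:main} is equivalent to
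\[\begin{tikzcd}[column sep=4em]
\DAlg^{\Gamma,\sigma}\ar[r]\ar[d]\ar[dr,phantom,"\lrcorner",very near start]&\prod_{\m}\Fun_{B\N}(BG,\DAlg_{R/\m})\ar[d]\\
\DAlg_R^{BG}\ar[r]&\prod_{\m}\DAlg_{R/\m}^{BG},
\end{tikzcd}\]
where $\Fun_{B\N}$ denotes equivariant functors. If $G=\N\times G'$ with $\sigma_\m$ generating the first factor, then the upper right factor at $\m$ is $\DAlg_{R/\m}^{BG'}$, and the vertical functor lets $\sigma_\m$ act by Frobenius.
\end{proposition}

\begin{proof}
The monad of $\DAlg_R^{BG}$ is $\LSym_R(\bigoplus_G-)$. So this is a derived variety with the same flat objects as $\DAlg^\Gamma$. The same holds over $k=R/\m$.

View $G$ as an algebra in $\mathcal P(B\N)$, the $\infty$-category of anima with an $\N$-action. Then $\mathcal P(BG)$ is its $\infty$-category of right modules, and \cite[4.8.4.1]{HA} gives
\[
\Fun_{B\N}(BG,\DAlg_k)\simeq\LMod_G(\DAlg_k).
\]
In $\mathcal P(B\N)$, the object $G$ is the coequaliser of the endomorphisms of the free object $G\times\N$ which send $(x,n)$ to $(\sigma_\m x,n)$ and to $(x,n+1)$. So the free $G$-module on $X\in\DAlg_k$ is the coequaliser of $\sigma_\m$ and $\Fr$ on $\coprod_GX$. Taking $X=\LSym_k(-)$ gives the functor of Corollary \ref{cor:congvariety}. Hence $\Fun_{B\N}(BG,\DAlg_k)$ is a derived variety. Its flat objects are the ordinary $k$-algebras with a $G$-action in which $\sigma_\m$ acts as Frobenius.

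Proposition \ref{prop:varieties}(1) and (3) now identify the two cospans. For the last assertion, note that $B\N\times BG'$ is the free $B\N$-module on $BG'$.
\end{proof}

A maximal ideal $\m$ is \emph{supramaximal} if it is finitely presented, $R/\m$ is finite and $R_\m$ is a discrete valuation ring. Such an ideal is invertible. For a set $E$ of these, Borger \cite[\S1]{Bor} constructs the variety of $\Lambda_{R,E}$-rings. Its free objects are $E$-torsion-free. Its $E$-torsion-free objects form the category of $E$-torsion-free $R$-algebras with commuting $R$-algebra endomorphisms $\psi_\m$ lifting the $q_\m$-Frobenius.

\begin{corollary}\label{cor:borger}
The pullback \eqref{eq:borger} is the $\infty$-category of algebras over the derived free $\Lambda_{R,E}$-ring monad. Its connective objects form the animation of $\Lambda_{R,E}$-rings, and its discrete objects are the $\Lambda_{R,E}$-rings.
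\end{corollary}

\begin{proof}
Take $G=\N^{(E)}$, with the basis vectors as the $\sigma_\m$. The facts just recalled show that $\Lambda_{R,E}$-rings and $\LCR$ have the same Lawvere theory. Apply Theorem \ref{thm:main} and Proposition \ref{prop:monoid}.
\end{proof}

\begin{remark}
For $R=\Z$ and $E$ the set of all primes, Corollary \ref{cor:borger} gives \cite[Theorem 1.8]{Hub} and the Frobenius lift description in \cite[Theorem 1.2]{AHKN}. For a single prime it gives the theorems on $\delta$-rings. The trivial monoid $G$ gives derived binomial rings as derived rings with a coherent trivialisation of Frobenius modulo each prime; compare \cite[Theorem 1.3]{AHKN}.
\end{remark}

\section{Derived $\T$-algebras}\label{sec:rezk}

Let $R$ be $\pi_0$ of the Morava $E$-theory of a formal group of finite height over a perfect field of characteristic $p$. We recall the following from \cite{Rez}, passing to the opposite ring so that $\Gamma$ acts on the left.

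\begin{enumerate}
\item[(R1)] The monad $\T$ of power operations restricts to evenly graded modules, that is, to $R$-modules. There it preserves filtered colimits and reflexive coequalisers, takes finite free modules to free modules, and takes direct sums to tensor products. Its algebras, the \emph{even $\T$-algebras}, thus form a variety.
\item[(R2)] The ring $\Gamma$ of additive operations in degree zero is a twisted bialgebra, free over $R$. The map $\Sym_R(\Gamma)\to\T(R)$ is an isomorphism after inverting $p$.
\item[(R3)] There is a class $\sigma\in\Gamma/p\Gamma$ such that a $p$-torsion-free $\Gamma$-algebra $A$ comes from a $\T$-algebra if and only if $\sigma x\equiv x^p$ modulo $pA$ for all $x\in A$ \cite[Theorem A]{Rez}.
\end{enumerate}

\begin{corollary}\label{cor:rezk}
The data $(R,\Gamma,\{(p)\},\sigma)$ form a Frobenius datum of exponent $p$. The $\infty$-category of algebras over the derived monad of $\T$ is
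\[
\DAlg^\Gamma\times_{\DAlg^{\Gamma/p\Gamma}}\Cong(\Gamma/p\Gamma,\sigma).
\]
Its connective objects form the animation of even $\T$-algebras, and its discrete objects are all even $\T$-algebras. The free object on $M\in\D(R)$ has a filtration whose graded pieces are the derived divided powers of $\Gamma\otimes^L_RM$.
\end{corollary}

\begin{proof}
By the Yoneda lemma, $\Gamma$ is the kernel of the map $\T(R)\to\T(R^2)$ sending an operation $u$ to $u(x+y)-u(x)-u(y)$. The target is $p$-torsion-free, so $\Gamma/p\Gamma\to\T(R)/p$ is injective. Both sides are flat over $R/p$. Hence the tensor square $(\Gamma/p\Gamma)^{\otimes2}\to\T(R^2)/p$ is injective as well. By (R3), Lemma \ref{lem:recognition} applies to $C=\T(R^2)/p$, so $\sigma$ is a Frobenius element.

By (R2), every operation has a $p$-power multiple which is a polynomial in additive operations. So a map of $\Gamma$-algebras between $p$-torsion-free $\T$-algebras is a map of $\T$-algebras. Together with (R3), this identifies $p$-torsion-free even $\T$-algebras with $p$-torsion-free $\Gamma$-algebras satisfying \eqref{eq:cong}. By (R1), $\T(V)$ is flat for flat $V$. Thus $\T=\Lambda$ as monads on $\Flat_R$, and Theorem \ref{thm:main} applies.
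\end{proof}

\section{Two counterexamples}\label{sec:counter}

In this section, an equivalence with the animation of a variety is required to respect underlying anima. The connective version of \eqref{eq:borger} makes sense for any set of maximal ideals with finite residue fields.

\begin{proposition}\label{prop:invertible}
Let $R$ be a noetherian domain which is not a field, and let $E$ be a set of maximal ideals with finite residue fields. The connective version $\cC$ of \eqref{eq:borger} is the animation of a variety if and only if every $\m\in E$ is invertible.
\end{proposition}

\begin{proof}
One direction is Corollary \ref{cor:borger}. Suppose that $\m\in E$ is not invertible, and put $k=R/\m$. Then $\m R_\m$ is not free, so $\Tor_2^R(k,k)=\Tor_1^R(\m,k)\neq0$. We show that the forgetful functor is not faithful on discrete objects of $\cC$.

The other residue fields vanish after tensoring with $R_\m$. So the objects of $\cC$ which are $R_\m$-algebras form the $\infty$-category of $\N^{(E\smallsetminus\m)}$-actions in the analogue of $\cC$ for $(R_\m,\{\m\})$. Using trivial actions, we may assume that $R$ is local and $E=\{\m\}$.

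For $V\in\Vect_R$, the projection onto $R$ is a Frobenius lift on the square-zero extension $R\oplus V$. Extend this functor $\Vect_R\to\cC$ by sifted colimits to connective modules. Its value at $k$ is a discrete object $B=R\oplus k$. Let $A=R[x]$ with the lift $x\mapsto x^{|k|}$, and let $u\colon A\to R\to B$ be the map in $\cC$ sending $x$ to $0$. Put $X=\Map_{\CRan_R}(A,B)$, which is a set, and
\[
Y=\Map_{\CRan_k}(A/\m,B/\m)=\Omega^\infty(k\otimes^L_RB).
\]
Mapping anima of $\N$-actions are equalisers. So the fibre of $\Map_{\cC}(A,B)\to X$ at $u$ is the fibre of $\Omega X\to\Omega Y$, which is $\Omega^2Y$. Its set of components is $\Tor_2^R(k,k)\neq0$.
\end{proof}

For an order in a number field, with $E$ the set of all maximal ideals, the analogue of H\"ubner's theorem therefore holds exactly when the order is maximal.

Next consider rings with two commuting endomorphisms $\psi_1,\psi_2$ which are congruent to the identity modulo $p$. The amplification of \cite{BW} is a variety with $p$-torsion-free free objects which encodes these congruences. Its counterpart of Definition \ref{def:main} is
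\[
\cC'=(\CRan_{\Z})^{B\N^2}\times_{(\CRan_{\Fp})^{B\N^2}}\CRan_{\Fp},
\]
where the right-hand functor assigns the trivial action.

\begin{proposition}\label{prop:amplification}
The $\infty$-category $\cC'$ is not the animation of a variety with $p$-torsion-free free objects.
\end{proposition}

\begin{proof}
For $A\in\cC'$, the given null-homotopy of $\psi_i-\id\colon A\to A/p$ lifts $\psi_i-\id$ through multiplication by $p$. This gives natural operators $\theta_i$ on $\pi_0A$ with $p\theta_i=\psi_i-\id$. They commute if $\pi_0A$ is $p$-torsion-free. If $\cC'$ were such an animation, every element would come from a torsion-free object, and they would always commute.

Let $V=\Fp^2$, and let $A=\Z\oplus V$ be the square-zero extension with trivial action. Then $A/p$ is the square-zero extension of $\Fp$ by $V/p\simeq V\oplus V[1]$. The groupoid completion of $B\N^2$ is a torus. So every pointed map $S^1\times S^1\to\mathrm{Aut}_{\D(\Fp)}(V/p)$ gives an automorphism of the trivial action on $A/p$, and hence a lift of $A$ to $\cC'$. The identity component of the target is $K(\End(V),1)$, where $\End(V)$ is a group under addition. Thus any two endomorphisms of $V$ occur as the images of the two circles. The boundary map $\pi_1(V/p)\to V$ is an isomorphism, and it identifies them, up to sign, with $\theta_1|_V$ and $\theta_2|_V$. Choose two which do not commute.
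\end{proof}

\begin{thebibliography}{99}

\bibitem{Ant} B.~Antieau, \emph{Spherical Witt vectors and integral models for spaces}, arXiv:2308.07288.

\bibitem{AHKN} B.~Antieau, E.~H\"ubner, D.~Kubrak and J.~Nuiten, \emph{Derived plethystic algebra}, arXiv:2610.12839.

\bibitem{BGMN} C.~Barwick, S.~Glasman, A.~Mathew and T.~Nikolaus, \emph{$K$-theory and polynomial functors}, arXiv:2102.00936.

\bibitem{BL} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem{Bor} J.~Borger, \emph{The basic geometry of Witt vectors, I: The affine case}, Algebra Number Theory \textbf{5} (2011), 231--285.

\bibitem{BW} J.~Borger and B.~Wieland, \emph{Plethystic algebra}, Adv. Math. \textbf{194} (2005), 246--283.

\bibitem{BCN} L.~Brantner, R.~Campos and J.~Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem{BMN} L.~Brantner, K.~Magidson and J.~Nuiten, \emph{Formal integration of derived foliations}, arXiv:2502.05257.

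\bibitem{BM} L.~Brantner and A.~Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem{HKR} J.~Hekking, A.~A.~Khan and D.~Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, preprint.

\bibitem{Hol} A.~Holeman, \emph{Derived $\delta$-rings and relative prismatic cohomology}, arXiv:2303.17447.

\bibitem{Hub} E.~H\"ubner, \emph{Animated $\lambda$-rings and Frobenius lifts}, arXiv:2404.15040.

\bibitem{Kel} G.~M.~Kelly, \emph{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. \textbf{22} (1980), 1--83.

\bibitem{KSZ} D.~Kubrak, G.~Shuklin and A.~Zakharov, \emph{Derived binomial rings I: integral Betti cohomology of log schemes}, arXiv:2308.01110.

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

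\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Rak} A.~Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem{Rez} C.~Rezk, \emph{The congruence criterion for power operations in Morava $E$-theory}, Homology Homotopy Appl. \textbf{11} (2009), no.~2, 327--379.

\bibitem{War} D.~W\"arn, \emph{Path spaces of pushouts}, arXiv:2402.12339.

\bibitem{Wil} C.~Wilkerson, \emph{Lambda-rings, binomial domains, and vector bundles over $\mathbf{C}P(\infty)$}, Comm. Algebra \textbf{10} (1982), 311--328.

\end{thebibliography}

\end{document}
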